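\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main-intro}{Theorem \ref{mainthm}}
\newtheorem*{sharp-intro}{Theorem \ref{sharpthm}}
\newtheorem*{irred-intro}{Theorem \ref{irredthm}}
\newtheorem*{detect-intro}{Theorem \ref{detectthm}}
\newtheorem*{unbounded-intro}{Theorem \ref{unboundedthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\L}{\mathcal L}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\nil}{\varnothing}

\begin{document}

\title[Sharp bounds for Kirby-Thompson distance]{Sharp lower bounds for the Kirby-Thompson distance of knotted surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

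\begin{abstract}
We prove that the Kirby-Thompson invariant and the bridge number of every smooth 2-sphere $S\subset S^4$ satisfy $\L(S)\geq 5b(S)-5$, with equality for all connected sums of spun trefoils. We give a corresponding sharp inequality for closed connected surfaces of each topological type. We also show that $\L$ is unbounded on 2-spheres of bridge number four.
\end{abstract}

\maketitle

\section{Introduction}

Following Kirby and Thompson's work on trisected 4-manifolds \cite{KT} and Zupan's work on classical knots \cite{Zupan}, Blair, Campisi, Taylor, and Tomova \cite{BCTT} used the pants complex to attach a nonnegative integer $\L(S)$ to a smooth surface $S\subset S^4$. They compared it with the bridge number $b(S)$ of Meier and Zupan \cite{MZ}. Call a closed, connected, orientable surface \defn{irreducible} if it is knotted and has no unknotted connected summand of positive genus. For such a surface, of genus $g(S)$, they proved that
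\[
\L(S)>b(S)-g(S)-2.
\]
We raise the coefficient of $b(S)$ from 1 to 5, which is optimal, and we remove the irreducibility hypothesis. For orientable $S$, let $u(S)$ be the largest genus of an unknotted connected summand of $S$, so that $0\leq u(S)\leq g(S)$.

\begin{main-intro}
Let $S\subset S^4$ be a smooth, closed, connected surface.
\begin{enumerate}
\item If $S$ is orientable, then
\[
\L(S)\geq 5b(S)-4g(S)-3u(S)-5.
\]
In particular, $\L(S)\geq 5b(S)-4g(S)-5$ if $S$ is irreducible, and $\L(S)\geq 5b(S)-5$ if $S$ is a 2-sphere.
\item If $S$ is nonorientable, then $\L(S)\geq 5b(S)+5\chi(S)-15$.
\end{enumerate}
\end{main-intro}

In every topological type, equality holds for surfaces of arbitrarily large bridge number.

\begin{sharp-intro}
The connected sum of $n$ spun trefoils and $g$ unknotted tori has $b=3n+2g+1$ and $\L=15n+3g$. The connected sum of $n$ spun trefoils and $h$ unknotted projective planes has $b=3n+h+1$ and $\L=15n$.
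\end{sharp-intro}

The value 15 for a single spun trefoil is due to Aranda, Pongtanapaisan, Taylor, and Zhang \cite{APTZ}, and we use it for the upper bounds. Further computations and estimates appear in \cite{APZ, Tan1, Tan2}.

The strongest earlier lower bounds that we know of are those of Aranda, Pongtanapaisan, and Zhang \cite[Theorem 1.1]{APZ}. They concern an unstabilized $(b;c,c,c)$-bridge trisection $\mc T$ that is irreducible, meaning that $\mc T$ is neither a nontrivial connected sum nor a distant sum. For such a trisection $\L(\mc T)\geq 3(b+c-3)$. This improves to $3(b+c-2)$ when $c\geq 2$, and to $3(b+1)$ when $c=2$. For a 2-sphere, $3(b+c-2)=4b-4$. A version for surfaces in other 4-manifolds is given in \cite{ABG}; for prime surfaces in $S^4$ it yields $\L\geq 4b+\chi-9$. For irreducible trisections we prove:

\begin{irred-intro}
Let $\mc T$ be an irreducible, unstabilized $(b;c_1,c_2,c_3)$-bridge trisection of a connected surface $S\subset S^4$. If at most one $c_i$ equals 1, or if $S$ is orientable and knotted, then
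\[
\L(\mc T)\geq 3b+2(c_1+c_2+c_3)-9=5b+2\chi(S)-9.
\]
In all cases, $\L(\mc T)\geq 5b+2\chi(S)-12$.
\end{irred-intro}

When each $c_i=c\geq2$, this reads $\L(\mc T)\geq 3(b+2c-3)$. For connected surfaces it therefore recovers the bound of \cite{APZ} when $c=2$ and exceeds it by $3(c-1)$ when $c\geq 3$.

It is also shown in \cite{BCTT} that $\L(S)=0$ forces $S$ to be unknotted, and \cite[Theorem 3.5]{APZ} extends this to $\L(S)\leq 2$. Our estimates give larger thresholds.

\begin{detect-intro}
Let $S\subset S^4$ be a smooth, closed, connected surface.
\begin{enumerate}
\item If $S$ is a 2-sphere and $\L(S)\leq 14$, then $S$ is unknotted.
\item If $\L(S)\leq 14$, then $\pi_1(S^4\setminus S)$ is cyclic.
\item If $S$ is orientable and $\L(S)\leq 10$, then $S$ is unknotted.
\end{enumerate}
\end{detect-intro}

The spun trefoil shows that (1) and (2) are optimal; the case of $(4;2,2,2)$-trisections was treated in \cite{APTZ}. We do not know whether (3) is optimal, or whether an irreducible surface of positive genus attains equality in Theorem \ref{mainthm}. We do not treat disconnected surfaces or surfaces with boundary.

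Finally, bridge number gives no upper bound for $\L$. This solves a problem stated in the introduction of \cite{APTZ}.

\begin{unbounded-intro}
There are 2-spheres $S_n\subset S^4$ with $b(S_n)=4$ and $\L(S_n)\to\infty$.
\end{unbounded-intro}

\subsection{Outline}

Section \ref{sec:trisections} collects facts about bridge trisections and their connected sums. Section \ref{sec:pants} recalls the definition of $\L$, describes efficient defining pairs, and shows how to draw them in a planar way. The main argument is in Section \ref{sec:paths}. The bound $3(b+c-3)$ of \cite{APZ} counts the curves that are forced to move along the paths defining $\L$. We construct a potential function which those forced moves cannot increase, and deduce that many further moves are needed. Section \ref{sec:bounds} derives the first four theorems above, and Section \ref{sec:unbounded} proves the last.

\subsection{Terminology, conventions, and notation}

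We work in the smooth category. An orientable connected surface in $S^4$ is \defn{unknotted} if it bounds a handlebody. Throughout, $\Sigma$ is a sphere with $2b$ marked points, called \defn{punctures}. A \defn{curve} is a simple closed curve in $\Sigma$ that misses the punctures and has at least two of them on each side. Curves are taken up to isotopy. A curve is \defn{even} or \defn{odd} according to the number of punctures on either side. The \defn{ends} of a connected subsurface are its boundary curves and its punctures, and punctures count as odd ends. The number of odd ends is always even. A pair of pants is \defn{even} if it has no odd end.

Let $\alpha$ be a trivial tangle in a ball $B$ with $\partial B=\Sigma$. Two such tangles are regarded as equal if the identity of $\Sigma$ extends to a diffeomorphism between them. A \defn{c-disk} is a properly embedded disk in $B$, bounded by a curve, that either misses $\alpha$ (a \defn{compressing disk}) or meets it transversally once (a \defn{cut disk}). A curve \defn{compresses in $\alpha$} if it bounds a compressing disk. By the usual innermost disk argument, c-disks with disjoint boundaries can be chosen disjoint. A \defn{shadow} of a strand is an arc in $\Sigma$ that cobounds with the strand an embedded disk, a \defn{bridge disk}, otherwise disjoint from $\alpha\cup\Sigma$.

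A set of punctures is \defn{$\alpha$-closed} if it is the set of endpoints of some of the strands of $\alpha$. For a curve $x$, we write $[x]_\alpha$ for the set of strands whose two endpoints are separated by $x$. If $x$ compresses in $\alpha$, then $[x]_\alpha=\nil$ and $x$ is even. If $x$ bounds a cut disk, then $x$ is odd.

\section{Bridge trisections and primitive curves}\label{sec:trisections}

\begin{definition}[Meier-Zupan]
Write $S^4=X_1\cup X_2\cup X_3$ as a union of 4-balls meeting pairwise in 3-balls, all three of which are bounded by the sphere $\Sigma=X_1\cap X_2\cap X_3$. This is a \defn{$(b;c_1,c_2,c_3)$-bridge trisection} $\mc T$ of a closed surface $S$ if $S$ meets each 3-ball in a trivial tangle with $b$ strands and meets $X_i$ in a \defn{trivial disk system}, that is, in $c_i$ disks simultaneously isotopic rel boundary into $\partial X_i$. The least possible $b$ is $b(S)$.
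\end{definition}

We call the tangles $\alpha,\beta,\gamma$, named so that the unlinks in $\partial X_1$, $\partial X_2$, $\partial X_3$ are $\alpha\cup\beta$, $\alpha\cup\gamma$, $\beta\cup\gamma$, respectively. All our statements remain valid when the three sectors are permuted. We use the following facts from \cite{MZ}.
\begin{itemize}
\item A trivial disk system is determined by its boundary, up to isotopy rel boundary.
\item We have $\chi(S)=c_1+c_2+c_3-b$.
\item For each $i$, the group $\pi_1(S^4\setminus S)$ is generated by $c_i$ meridians.
\item If $b\leq 3$, then $S$ is unknotted.
\end{itemize}
Since $S$ is obtained from the graph $\alpha\cup\beta\cup\gamma$ by attaching disks, $S$ is connected exactly when no nonempty proper set of punctures is closed for all three tangles.

\begin{definition}
A curve is \defn{primitive} in a trivial tangle if some shadow of some strand crosses it exactly once. A bridge trisection is \defn{tight} if no curve compresses in two of its tangles and is primitive in the third.
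\end{definition}

The following is the stabilization criterion of \cite[Lemma 6.2]{MZ}, in the form given in \cite[Lemma 2.1]{APZ}.

\begin{lemma}\label{lem:tight}
A bridge trisection that is not tight is stabilized. In particular, a trisection of $S$ with bridge number $b(S)$ is tight.
\end{lemma}

If a curve $s$ bounds a cut disk in all three tangles, then $\mc T$ is a connected sum $\mc T'\#\mc T''$ \cite[Lemma 4.1]{BCTT}. The trisection spheres of the summands are obtained by collapsing one side or the other of $s$ to a puncture, and each summand has bridge number at least 2. The quantities $b-1$, $c_i-1$, and $2-\chi$ are additive under this operation.

\begin{lemma}\label{lem:summandtight}
If $\mc T=\mc T'\#\mc T''$ is tight, then so are $\mc T'$ and $\mc T''$.
\end{lemma}
\begin{proof}
Suppose that a curve $x$, two compressing disks, and a bridge disk $\Delta$ show that $\mc T'$ is not tight. Form the sum in a small neighborhood of a puncture $z$ of $\mc T'$. The compressing disks miss this neighborhood. So does $\Delta$, unless its strand ends at $z$. In that case, extend $\Delta$ by a bridge disk for the adjoining strand in $\mc T''$. The resulting shadow still crosses $x$ once, so $\mc T$ is not tight.
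\end{proof}

The next lemma says that a tangle does not notice when a curve is slid over a compressing disk.

\begin{lemma}\label{lem:slide}
Suppose that curves $x,x',s$ bound an unpunctured pair of pants, and that $s$ compresses in a trivial tangle $(B,\beta)$. Then $[x]_\beta=[x']_\beta$. Moreover, $x$ compresses in $\beta$ if and only if $x'$ does, and $x$ is primitive in $\beta$ if and only if $x'$ is.
\end{lemma}
\begin{proof}
A compressing disk bounded by $s$ cuts off a ball $B_0\subset B$ disjoint from $x\cup x'$. Let $\beta_1$ consist of the strands outside $B_0$. Neither $x$ nor $x'$ separates the endpoints of a strand in $B_0$, and the two curves become isotopic once the punctures in $B_0$ are forgotten. This proves the first claim.

Let $\Delta$ be a compressing disk bounded by $x$, or a bridge disk whose shadow crosses $x$ once. In the second case its strand belongs to $\beta_1$. An isotopy of $(B,\beta_1)$ taking $x$ to $x'$ takes $\Delta$ to a disk $\Delta'$ of the same kind for $x'$ and $\beta_1$. There is an isotopy of $B$, supported near $B_0$ and hence away from $\beta_1\cup x'$, which shrinks $B_0$ into a small neighborhood of a point of $\Sigma\setminus\Delta'$. Its inverse moves $\Delta'$ off $B_0$, and so produces the required disk for $x'$ and $\beta$.
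\end{proof}

\section{The pants complex and equators}\label{sec:pants}

Assume $b\geq 2$. A pants decomposition of $\Sigma$ has $2b-3$ curves and $2b-2$ pairs of pants. A \defn{move} deletes one curve $y$ and replaces it with a curve $x$ that meets $y$ twice and misses the remaining curves. Its \defn{support} is the subsurface with four ends formed by the two pairs of pants adjacent to $y$. The curves $x$ and $y$ split these four ends into pairs in different ways. Pants decompositions and moves are the vertices and edges of the \defn{pants complex}, a connected graph whose metric we denote by $d$. A curve is \defn{common} to a path if it belongs to every vertex of the path.

The \defn{disk set} $\mc D_\alpha$ of a trivial tangle consists of the pants decompositions all of whose curves bound c-disks. If $\alpha\cup\beta$ is an unlink, a pair $(p,p')\in\mc D_\alpha\times\mc D_\beta$ that minimizes $d(p,p')$ is an \defn{efficient defining pair}, or \defn{efficient pair}. By \cite[Lemma 5.6]{BCTT}, if the unlink has $c$ components, then
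\begin{equation}\label{eq:efficient}
d(\mc D_\alpha,\mc D_\beta)=b-c.
\end{equation}

\begin{definition}[Blair-Campisi-Taylor-Tomova]
Choose an efficient pair for each of the three unlinks of $\mc T$. This selects two vertices in each of $\mc D_\alpha$, $\mc D_\beta$, $\mc D_\gamma$. Add the three distances between vertices selected in the same disk set, measured in the whole pants complex. The minimum of this sum over all choices is $\L(\mc T)$; if $b=1$, set $\L(\mc T)=0$. The invariant $\L(S)$ is the minimum of $\L(\mc T)$ over the trisections of $S$ with bridge number $b(S)$.
\end{definition}

\subsection{The structure of an efficient pair}

The next two lemmas are variants of results in \cite[Section 5]{BCTT} and \cite[Sections 3 and 4]{APZ}; the dual tree below is also used in \cite{APZ}. We include proofs of the forms we need.

\begin{lemma}\label{lem:unique}
If $\mc D_\alpha\cap\mc D_\beta\neq\nil$, then $\alpha=\beta$.
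\end{lemma}
\begin{proof}
In each tangle, take disjoint c-disks bounded by the curves of a shared pants decomposition. The type of each disk is determined by the parity of its boundary, so the identity of $\Sigma$ extends over the disks. They cut each tangle into balls whose boundaries have zero or two punctures. A trivial tangle has no local knots, so each ball is empty or contains one unknotted arc. The map therefore extends over the balls.
\end{proof}

Let $e(p)$ denote the number of even pairs of pants in a pants decomposition $p$.

\begin{lemma}\label{lem:structure}
Let $(p,p')$ be an efficient pair for a $c$-component unlink $\alpha\cup\beta$.
\begin{enumerate}
\item The $b-c$ moves of a geodesic from $p$ to $p'$ have supports with disjoint interiors, and each support has four odd ends. In particular, every odd curve of $p$ is common to the geodesic.
\item The set $p\cap p'$ has $b+c-3$ curves, of which $c-1+e(p)$ are even.
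\end{enumerate}
\end{lemma}
\begin{proof}
A pants decomposition $r$ has a trivalent dual tree whose leaves are the punctures. Each trivalent vertex meets zero or two odd edges, so the odd edges form disjoint paths joining the punctures in pairs. Call this matching $\mu(r)$. If $r\in\mc D_\alpha$, then no even curve of $r$ separates the endpoints of a strand, so $\mu(r)$ is the matching given by the strands of $\alpha$.

A move whose support has fewer than four odd ends preserves $\mu$. Any other move re-pairs four punctures, and this changes the number of cycles in $\mu(p)\cup\mu(r)$ by at most one. As $r$ runs along a geodesic from $p$ to $p'$, that number falls from $b$ to $c$ in $b-c$ steps. Hence every move lowers it, and every support has four odd ends. Such a move exchanges two even curves. Thus the odd curves never change, and each support is a component of their complement.

Moves with different supports therefore commute. If two moves had the same support, we could reorder the geodesic to make two such moves consecutive. Together they would re-pair only four punctures and yet lower the number of cycles by two, which is impossible. This proves (1), and shows that $|p\cap p'|=(2b-3)-(b-c)$.

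An even pair of pants has three even ends, and any other has one. So $p$ has $\frac12(2b-2+2e(p))=b-1+e(p)$ even curves. Exactly $b-c$ of them are not in $p'$.
\end{proof}

\begin{lemma}\label{lem:sums}
Suppose that $\mc T=\mc T'\#\mc T''$ along a curve $s$. Two pants decompositions containing $s$ form an efficient pair for an unlink of $\mc T$ if and only if they restrict to efficient pairs for the corresponding unlinks of $\mc T'$ and $\mc T''$. Consequently, $\L(\mc T)\leq\L(\mc T')+\L(\mc T'')$.
\end{lemma}
\begin{proof}
Since c-disks can be chosen disjoint from a cut disk bounded by $s$, a decomposition containing $s$ lies in a disk set exactly when its two restrictions do. The number $b-c$ in \eqref{eq:efficient} is additive. For an efficient pair, the odd curve $s$ is common to a geodesic by Lemma \ref{lem:structure}. That geodesic splits into two paths of total length $b-c$, so both attain the minimum \eqref{eq:efficient}. Conversely, paths in the two summands can be performed one after the other in $\Sigma$. This gives the reverse implication and the inequality.
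\end{proof}

\subsection{Equators}

An \defn{equator} is an embedded circle $E\subset\Sigma$ through all the punctures. A curve is \defn{round} for $E$ if it has a representative meeting $E$ in exactly two points, and a pants decomposition is round if all its curves are. A round curve is determined by the two intervals into which it divides the cyclically ordered punctures.

Picture $B$ as a Euclidean ball in which $E$ bounds the horizontal disk $D$. Round curves are then the boundaries of vertical disks, and these can be taken disjoint when the curves are disjoint. A tangle is \defn{flat} for $E$ if it is equal to a union of disjoint chords of $D$.

\begin{lemma}\label{lem:flat}
If $r\in\mc D_\alpha$ is round for $E$, then $\alpha$ is flat for $E$. If $\alpha$ is flat and $x$ is round, then $x$ compresses in $\alpha$ when $[x]_\alpha=\nil$, and $x$ is primitive in $\alpha$ otherwise.
\end{lemma}
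\begin{proof}
The vertical disks bounded by $r$ cut $D$ into one region for each pair of pants. In each region with two odd ends, draw an arc joining those ends. These arcs fit together to form a flat tangle with $r$ in its disk set, and this tangle is $\alpha$ by Lemma \ref{lem:unique}.

The vertical disk bounded by $x$ meets each chord in $[x]_\alpha$ once and misses the others. Projecting a chord to the upper hemisphere gives a shadow, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:reglue}
Suppose that $r$ is round for $E$ and that a move replaces $y\in r$ with $x$. Then there is an equator for which $x$, $y$, and all the $E$-round curves disjoint from $y$ are round.
\end{lemma}
\begin{proof}
The support $Y$ contains a round curve $x_0$ meeting $y$ twice. Take a thin annulus $A$ about $y$ that misses a parallel round copy of $y$ and the other round curves disjoint from $y$. The set $E\cup x_0$ crosses $A$ in four disjoint arcs, which belong alternately to $E$ and to $x_0$. Take them to be equally spaced. For $k\in\mathbb Z$, replace them by four parallel arcs that spiral through the angle $k\pi$. This turns $E$ into an equator $E_k$ and $x_0$ into a curve $x_k$ meeting $E_k$ twice. Round curves outside $A$ remain round. If slopes in $Y$ are chosen so that $y$ has slope $\infty$ and $x_0$ has slope $0$, then the $x_k$ realize all integer slopes. These are all the curves in $Y$ meeting $y$ twice, so one of them is $x$.
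\end{proof}

\begin{corollary}\label{cor:equator}
For an efficient pair $(p,p')$ of $\alpha\cup\beta$, there is an equator for which $p$ and $p'$ are round, and hence $\alpha$ and $\beta$ are flat.
\end{corollary}
\begin{proof}
Since the pants complex is connected, Lemma \ref{lem:reglue} gives an equator for which $p$ is round. Apply that lemma again to each move of a geodesic from $p$ to $p'$. By Lemma \ref{lem:structure}(1), each deleted curve is disjoint from the other curves of $p$ and from the curves already created, so all of these stay round.
\end{proof}

\begin{lemma}\label{lem:fourodd}
Suppose that $\alpha$ is flat and $r$ is round for $E$. Let a move from $r$, whose support $Y$ has four odd ends, create a curve $x$ that compresses in $\alpha$. Then $x$ is round for $E$.
\end{lemma}
\begin{proof}
The ends of $Y$ divide the punctures into intervals $I_1,I_2,I_3,I_4$ of odd size, listed in cyclic order. The curve $x$ splits these into two pairs, each with $\alpha$-closed union. By parity, some chord of $\alpha$ joins the two intervals of each pair. Choose two such chords. Since they are disjoint, each pair consists of adjacent intervals. Hence there is a round curve $x_0\subset Y$ that divides the punctures as $x$ does. It compresses in $\alpha$ by Lemma \ref{lem:flat}.

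Delete all strands except the two chosen chords, and forget their endpoints. Each $I_j$ keeps exactly one puncture, so distinct essential curves of $Y$ stay distinct in the resulting four-punctured sphere. Both $x$ and $x_0$ compress in the remaining two-strand trivial tangle. Such a tangle has only one compressing curve, so $x=x_0$.
\end{proof}

\begin{lemma}\label{lem:noround}
Let $\mc T$ be a tight trisection of a connected surface. If one of its tangles is flat for $E$, then no round curve compresses in both of the other two.
\end{lemma}
\begin{proof}
By connectedness, such a curve would separate the endpoints of some strand of the flat tangle. It would be primitive in that tangle by Lemma \ref{lem:flat}, contradicting tightness.
\end{proof}

\section{Paths between efficient pairs}\label{sec:paths}

In this section $\mc T$ is a tight $(b;c_1,c_2,c_3)$-bridge trisection of a connected surface $S$, with $b\geq2$. We fix efficient pairs $(p,p')$ for $\alpha\cup\beta$ and $(q,q')$ for $\alpha\cup\gamma$, where $p,q\in\mc D_\alpha$. The paths we consider are free to leave $\mc D_\alpha$.

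\subsection{Paths with no common odd curve}

\begin{proposition}\label{prop:key}
Suppose that $p=r_0,r_1,\dots,r_\ell=q$ is a path with no common odd curve. Then one of the following holds:
\begin{enumerate}
\item $\ell\geq b+c_1+c_2-3$.
\item $c_1=c_2=1$, $\ell=b-2$, and there is an equator for which $p$, $p'$, and $q$ are round.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mc C=p\cap p'$. A curve of $\mc C$ is \defn{old at time $k$} if it belongs to each of $r_0,\dots,r_k$. The move $r_k\to r_{k+1}$ is \defn{forced} if it deletes a curve that is old at time $k$, and \defn{extra} otherwise. The curve created by a move is never old.

\textbf{Step 1:} There are exactly $b+c_1-3$ forced moves.

No odd curve of $\mc C$ is common to the path, by hypothesis. An even curve of $\mc C$ compresses in $\alpha$ and $\beta$. Corollary \ref{cor:equator} gives an equator for which $q$ is round and $\gamma$ is flat, so by Lemma \ref{lem:noround} such a curve is not in $q$. Thus each curve of $\mc C$ is deleted by exactly one forced move, and $|\mc C|=b+c_1-3$ by Lemma \ref{lem:structure}.

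\textbf{Step 2:} The potential.

Let $\mc R$ be the set of even curves in $q\cap q'$. They compress in $\alpha$ and $\gamma$, and
\[
|\mc R|=c_2-1+e(q).
\]
For $t\in\mc R$, the set $[t]_\beta$ is nonempty because $S$ is connected. These sets are also distinct. Indeed, suppose that $[t]_\beta=[t']_\beta$, and let $A$ and $A'$ be the sets of punctures on one side of $t$ and of $t'$. The symmetric difference of $A$ and $A'$ is closed for all three tangles, so it is empty or everything. Thus $t$ and $t'$ are disjoint curves that divide the punctures in the same way, and $t=t'$.

For $t\in\mc R$, say that a curve $x$ has \defn{type $t$} if
\[
x \text{ compresses in }\alpha,\qquad x\text{ is not primitive in }\beta,\qquad [x]_\beta=[t]_\beta.
\]
A curve has at most one type, and a curve with a type is even. Since $\mc T$ is tight, $t$ has type $t$.

Let $m_k$ be the number of types that occur among the curves of $r_0\cup\dots\cup r_k$. Call a pair of pants of $r_k$ \defn{free} if it is even and none of its ends is old at time $k$. Let $f_k$ be the number of free pairs of pants, and set
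\[
\Phi_k=m_k-f_k.
\]
Every type occurs in $q$, and $f_\ell\leq e(q)$. Therefore
\begin{equation}\label{eq:final}
\Phi_\ell\geq c_2-1.
\end{equation}

\textbf{Step 3:} A forced move does not increase $\Phi$, and an extra move increases it by at most one.

Let the move $r_k\to r_{k+1}$ replace $y$ with $x$ and have support $Y$. Write $\delta m$, $\delta f$, $\delta\Phi$ for the changes it causes. We have $\delta m\in\{0,1\}$, and only pairs of pants in $Y$ contribute to $\delta f$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $x$ is an end of an even pair of pants of $r_{k+1}$ that is not free, then $\delta m=0$.
\end{itemize}
To see this, note that such a pair of pants has an old even end, which compresses in both $\alpha$ and $\beta$. Its third end $x'$ belongs to $r_k$. By Lemma \ref{lem:slide}, applied to $\alpha$ and to $\beta$, any type of $x$ is also a type of $x'$.

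\emph{Case 1: $Y$ has four odd ends.} There are no even pairs of pants in $Y$, so $\delta\Phi=\delta m\leq1$. If the move is forced, then $y$ is an even curve of $p$ and compresses in $\alpha$. The punctures lying on a given side of $x$ and a given side of $y$ are those cut off by a single end of $Y$. They are odd in number, so they do not form an $\alpha$-closed set. Since an intersection of $\alpha$-closed sets is $\alpha$-closed, $x$ does not compress in $\alpha$. Hence $\delta m=0$.

\emph{Case 2: $Y$ has two odd ends.} An essential curve in $Y$ is even exactly when it separates the two odd ends from the two even ends. In that case it cuts off one even pair of pants; otherwise it cuts off none. At most one of $x,y$ is even. If $x$ is even, then either the new even pair of pants is free and $\delta f=1$, or $\delta f=0$ and $\delta m=0$ by $(*)$. In both cases $\delta\Phi\leq0$. If $x$ is odd, then $\delta m=0$ and at most one free pair of pants is lost. None is lost if $y$ is old.

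\emph{Case 3: $Y$ has no odd ends.} Suppose first that no end of $Y$ is old. Then both new pairs of pants are free. So $\delta f=2$ for a forced move and $\delta f=0$ for an extra move, and the claim follows. If some end of $Y$ is old, then $\delta m=0$ by $(*)$. At most one of the two pairs of pants of $r_k$ in $Y$ is free, and neither is if $y$ is old. The claim again follows.

\textbf{Step 4:} If the first $k$ moves are forced, then $m_k=0$ and there is an equator for which $p$, $p'$, and $r_k$ are round.

The equator exists for $k=0$ by Corollary \ref{cor:equator}. A forced move deletes a curve of $p\cap p'$, which is disjoint from the other curves of $p$, of $p'$, and of the current decomposition. So Lemma \ref{lem:reglue} provides a suitable equator at each time $j\leq k$. For that equator $\beta$ is flat. By Lemma \ref{lem:flat}, a round curve $x$ with $[x]_\beta\neq\nil$ is primitive in $\beta$. Hence no round curve has a type, and in particular no curve of $r_j$ does.

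\textbf{Step 5:} If $r_k\to r_{k+1}$ is the first extra move, then $\Phi_{k+1}\leq0$.

By Step 4, $m_k=0$. The claim is clear unless the new curve $x$ has a type, so assume that it does. Then $m_{k+1}=1$, and $x$ is even and compresses in $\alpha$. If the support had four odd ends, Lemma \ref{lem:fourodd} would make $x$ round for the equator of Step 4, and $x$ would have no type. So the support has an even end, and $x$ is an end of an even pair of pants. By $(*)$ this pair of pants is free. Thus $f_{k+1}\geq1$, as required.

\textbf{Step 6:} Conclusion.

Suppose that there is an extra move. By Steps 3 and 5 and by \eqref{eq:final}, the first one is followed by at least $c_2-1$ others. With Step 1, this gives $\ell\geq (b+c_1-3)+c_2$, which is (1).

If (1) fails, then all moves are forced. Step 4 gives the equator in (2) and shows that $m_\ell=0$, so $c_2=1$ by \eqref{eq:final}. The same argument for the reversed path, with $\beta$ and $\gamma$ exchanged, gives $c_1=1$. Finally, $\ell=b-2$ by Step 1.
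\end{proof}

\subsection{The exceptional case}

In conclusion (2), the length falls short of the bound in (1) by exactly one. To identify the surface in this case, we use the following theorem.

\begin{theorem}[Livingston \cite{Livingston}]\label{thm:livingston}
Two connected Seifert surfaces of equal genus for an unlink in $S^3$ become isotopic when their interiors are pushed into $B^4$.
\end{theorem}

\begin{lemma}\label{lem:exceptional}
If conclusion (2) of Proposition \ref{prop:key} holds, then $S$ is not a 2-sphere. If in addition $S$ is orientable, then $S$ is unknotted.
\end{lemma}
\begin{proof}
Fix the equator $E$ from (2). Both $\alpha$ and $\beta$ are flat for it. If $\chi(S)=2$, then $c_3=b$, so $\beta=\gamma$ by \eqref{eq:efficient} and Lemma \ref{lem:unique}. Any even curve of $p'$ is then round and compresses in $\beta$ and $\gamma$. This contradicts Lemma \ref{lem:noround}.

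Now suppose that $S$ is orientable. Let $B$ be the ball containing $\alpha$. As in Lemma \ref{lem:flat}, place $\alpha$ in the horizontal disk $D_\alpha\subset B$ so that the vertical disks bounded by $q$ are c-disks. Cut $B$ along the disks bounded by $q\cap q'$. By Lemma \ref{lem:structure}, each curve $y\in q\setminus q'$ lies on its own piece $B_y$, and $\alpha$ meets $B_y$ in two arcs separated by the disk bounded by $y$. Join these two arcs by an arc in $D_\alpha\cap B_y$, and thicken it to a narrow band lying in $D_\alpha$ except for some half twists near its midpoint. After surgery along the band, one of the curves $x_k$ from the proof of Lemma \ref{lem:reglue} compresses, and varying the number of half twists realizes every $k$. Choose the twisting so that this curve is the one that replaces $y$ in $q'$. Surgery along all the bands then gives a trivial tangle with $q'$ in its disk set. By Lemma \ref{lem:unique}, it is $\gamma$.

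The trace of these surgeries in $B\times[0,1]$ is a trivial disk system. Indeed, the products of the cutting disks with $[0,1]$ express it as an iterated boundary connected sum of 4-balls, each of which contains nothing, or the product of an unknotted arc with $[0,1]$, or one standard saddle. By uniqueness of trivial disk systems, we may identify the trace with $S\cap X_2$.

Place $\beta$ in the horizontal disk $D_\beta$ of its own ball. Since $c_1=1$, the link $\alpha\cup\beta$ is a single circle on the sphere $Q=D_\alpha\cup D_\beta\subset\partial X_1$. It bounds a disk $\Delta\subset\partial X_1$ with interior disjoint from $Q$, and we may take $S\cap X_1$ to be $\Delta$ with its interior pushed in. If the bands are narrow enough, they meet $\Delta$ only in their attaching arcs. The union $F$ of $\Delta$ and the bands is therefore a connected embedded surface in the 3-sphere. The surface $S\cap(X_1\cup X_2)$ is obtained by pushing the interior of $F$ into the 4-ball $X_1\cup X_2$.

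The surface $F$ is orientable, and its boundary is the unlink $\beta\cup\gamma$. By Theorem \ref{thm:livingston}, we may replace $F$ with a Heegaard surface of $S^3$ from which $c_3$ disks have been removed. The trivial disk system $S\cap X_3$ can then be taken to consist of those disks, pushed into $X_3$. So $S$ is isotopic to the Heegaard surface, and is unknotted.
\end{proof}

\subsection{Arbitrary paths}

\begin{proposition}\label{prop:decomp}
There is a connected sum decomposition of $\mc T$ into tight trisections $\mc T^1,\dots,\mc T^m$ of connected surfaces $S^1,\dots,S^m$, with $m\geq 1$, and there are integers $\ell^j\geq0$ with sum $d(p,q)$, having the following property. If $\mc T^j$ is a $(b^j;c_1^j,c_2^j,c_3^j)$-trisection, then $b^j\geq 2$ and either
\begin{enumerate}
\item $\ell^j\geq (b^j-1)+(c^j_1-1)+(c^j_2-1)$, or
\item $c_1^j=c_2^j=1$, $\ell^j=b^j-2$, the surface $S^j$ is not a 2-sphere, and $S^j$ is unknotted if it is orientable.
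\end{enumerate}
Call the summands in case (2) \defn{exceptional}. If there are $k$ of them, then
\[
d(p,q)\geq b+c_1+c_2-3-k.
\]
\end{proposition}
\begin{proof}
Take a geodesic from $p$ to $q$. By Lemma \ref{lem:structure}, each of its common odd curves also belongs to $p'$ and $q'$, and so bounds a cut disk in all three tangles. Decompose $\mc T$ along all these curves. The summands are trisections of connected surfaces, and they are tight by Lemma \ref{lem:summandtight}. The pairs $(p,p')$ and $(q,q')$ restrict to efficient pairs by Lemma \ref{lem:sums}. Each move of the geodesic takes place in exactly one summand. The moves in $\mc T^j$ form a path with no common odd curve; let $\ell^j$ be its length. Proposition \ref{prop:key} and Lemma \ref{lem:exceptional} give the dichotomy. The last inequality follows because $b-1$ and $c_i-1$ are additive.
\end{proof}

\section{Lower bounds}\label{sec:bounds}

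Let $\mc T$ be a tight trisection of a connected surface $S$. If $b=1$, then $S$ is the unknotted sphere and the lower bounds below are immediate, so we assume $b\geq2$. Choose efficient pairs realizing $\L(\mc T)$, and apply Proposition \ref{prop:decomp} with each of the three tangles in the role of $\alpha$. This gives three decompositions of $\mc T$, which need not be related to each other. Let $k_{12}$, $k_{23}$, $k_{31}$ be their numbers of exceptional summands, where $k_{ij}$ belongs to the tangle in $X_i\cap X_j$. Adding the three inequalities and using $c_1+c_2+c_3=b+\chi(S)$, we obtain
\begin{equation}\label{eq:master}
\L(\mc T)\geq 5b+2\chi(S)-9-(k_{12}+k_{23}+k_{31}).
\end{equation}

\begin{theorem}\label{mainthm}
Let $S\subset S^4$ be a smooth, closed, connected surface.
\begin{enumerate}
\item If $S$ is orientable, then
\[
\L(S)\geq 5b(S)-4g(S)-3u(S)-5.
\]
In particular, $\L(S)\geq 5b(S)-4g(S)-5$ if $S$ is irreducible, and $\L(S)\geq 5b(S)-5$ if $S$ is a 2-sphere.
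\item If $S$ is nonorientable, then $\L(S)\geq 5b(S)+5\chi(S)-15$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\mc T$ with $b=b(S)$ and $\L(\mc T)=\L(S)$. It is tight by Lemma \ref{lem:tight}. If $S$ is orientable, the exceptional summands of any one decomposition are unknotted surfaces of positive genus. Their connected sum is an unknotted summand of $S$, so $k_{ij}\leq u(S)$. In general, each exceptional summand contributes at least 1 to the additive, nonnegative quantity $2-\chi$, so $k_{ij}\leq 2-\chi(S)$. Both statements now follow from \eqref{eq:master}.
\end{proof}

\begin{theorem}\label{irredthm}
Let $\mc T$ be an irreducible, unstabilized $(b;c_1,c_2,c_3)$-bridge trisection of a connected surface $S\subset S^4$. If at most one $c_i$ equals 1, or if $S$ is orientable and knotted, then
\[
\L(\mc T)\geq 3b+2(c_1+c_2+c_3)-9=5b+2\chi(S)-9.
\]
In all cases, $\L(\mc T)\geq 5b+2\chi(S)-12$.
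\end{theorem}
\begin{proof}
The trisection is tight by Lemma \ref{lem:tight}. By irreducibility, each of the three decompositions has $\mc T$ as its only summand, so $k_{ij}\leq1$. If $k_{ij}=1$, then $c_i=c_j=1$, and $S$ is nonorientable or unknotted. Apply \eqref{eq:master}.
\end{proof}

\begin{theorem}\label{detectthm}
Let $S\subset S^4$ be a smooth, closed, connected surface.
\begin{enumerate}
\item If $S$ is a 2-sphere and $\L(S)\leq 14$, then $S$ is unknotted.
\item If $\L(S)\leq 14$, then $\pi_1(S^4\setminus S)$ is cyclic.
\item If $S$ is orientable and $\L(S)\leq 10$, then $S$ is unknotted.
\end{enumerate}
\end{theorem}
\begin{proof}
A knotted sphere has $b(S)\geq4$, so (1) follows from Theorem \ref{mainthm}. For the other parts, choose $\mc T$ realizing $b(S)$ and $\L(S)$, and consider its three decompositions.

Suppose that the group of $S$ is not cyclic. By van Kampen's theorem, each decomposition has a summand whose group is not generated by one meridian. That summand has $c^j_i\geq2$ for all $i$, and hence $b^j\geq4$. It is not exceptional, so $\ell^j\geq5$. Therefore $\L(S)\geq15$, proving (2).

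Suppose that $S$ is orientable and knotted. Each decomposition has a knotted summand, which is not exceptional and has $b^j\geq4$. Every summand satisfies $\ell^j\geq(c^j_1-1)+(c^j_2-1)$, and the knotted one satisfies this with 3 to spare. Thus
\[
d(p,q)\geq 3+(c_1-1)+(c_2-1),
\]
and similarly for the other two distances. If some $c_i\geq2$, then $\L(S)\geq11$. If all $c_i=1$, then each $b^j=3-\chi(S^j)$ is odd. The knotted summands then have $b^j\geq5$, and $\L(S)\geq12$.
\end{proof}

We now show that Theorem \ref{mainthm} is sharp.

\begin{theorem}\label{sharpthm}
The connected sum of $n$ spun trefoils and $g$ unknotted tori has $b=3n+2g+1$ and $\L=15n+3g$. The connected sum of $n$ spun trefoils and $h$ unknotted projective planes has $b=3n+h+1$ and $\L=15n$.
\end{theorem}
\begin{proof}
The spun trefoil has a $(4;2,2,2)$-trisection with $\L=15$ \cite[Theorem 1.1]{APTZ}. Each unknotted projective plane has a $(2;1,1,1)$-trisection \cite{MZ}. This has $\L=0$, since each of its disk sets is a single vertex.

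For the torus, label six punctures in order along an equator and take the flat tangles
\[
\alpha=\{14,23,56\},\qquad\beta=\{36,12,45\},\qquad\gamma=\{25,34,61\}.
\]
They define a $(3;1,1,1)$-trisection of the unknotted torus. Naming each round curve by the punctures on one side, we have efficient pairs
\[
p=\{23,56,123\},\quad p'=\{12,45,123\}\qquad\text{and}\qquad q=\{23,56,234\},\quad q'=\{34,61,234\},
\]
with $d(p,q)=1$. The pair $\{12,45,345\}$, $\{34,61,345\}$ is efficient for $\beta\cup\gamma$, and its terms are adjacent to $p'$ and $q'$, respectively. So this trisection has $\L\leq3$.

Let $S$ be one of the surfaces in the statement, and let $\mc T$ be the corresponding connected sum of these trisections. It has each $c_i=n+1$ and the stated bridge number. The group of $S$ is that of the connected sum of $n$ trefoils, with the square of a meridian killed if $S$ is nonorientable. It therefore has $3^{n+1}$ homomorphisms to the symmetric group on three letters that send meridians to transpositions. So it is not generated by fewer than $n+1$ meridians, and every trisection of $S$ has $c_i\geq n+1$ for each $i$. Since $b=c_1+c_2+c_3-\chi(S)$, the trisection $\mc T$ realizes $b(S)$. Lemma \ref{lem:sums} now gives the upper bounds on $\L(S)$. Theorem \ref{mainthm}, with $u(S)=g$ in the orientable case, gives the matching lower bounds.
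\end{proof}

\section{Spheres of fixed bridge number}\label{sec:unbounded}

We finish by showing that $b$ and $\L$ together constrain the Alexander polynomial. The idea that a bounded number of twisting operations produces a polynomial with few terms is familiar from classical knot theory; compare Silver and Williams \cite{SW}.

For a 2-sphere $S\subset S^4$, take a presentation of $\pi_1(S^4\setminus S)$ with $k$ generators and form its Fox matrix over $\mathbb Z[t^{\pm1}]$. The Alexander polynomial $\Delta_S$ is the greatest common divisor of the minors of size $k-1$. It does not depend on the presentation, up to units, and it is nonzero because the group has abelianization $\mathbb Z$.

\begin{lemma}\label{lem:roots}
For all $b\geq2$ and $N\geq0$ there is a number $M$ with the following property. If a 2-sphere $S$ has a trisection $\mc T$ with bridge number $b$ and $\L(\mc T)\leq N$, then $\Delta_S$ has at most $M$ distinct positive real roots.
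\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded in terms of $b$ and $N$. Let $\pi$ be the fundamental group of $\Sigma$ with its punctures removed. By van Kampen's theorem, $\pi_1(S^4\setminus S)$ is the quotient of $\pi$ by the kernels of the maps to the groups of the three tangle complements.

The mapping class group of $\Sigma$ has finitely many orbits of pants decompositions. Let $V$ be a set of representatives. For each $v\in V$ that lies in a disk set, the tangle is unique by Lemma \ref{lem:unique}; fix a finite set $R_v\subset\pi$ that normally generates its kernel. For each $y\in v$, there are only two moves deleting $y$, up to powers of the Dehn twist about $y$. Hence there is a finite set $H$ of mapping classes such that every neighbor of every $v\in V$ has the form $\tau^nh(v')$, where $\tau$ is the twist about a curve of $v$, $n\in\mathbb Z$, $h\in H$, and $v'\in V$.

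Choose efficient pairs realizing $\L(\mc T)$, and parameterize $\Sigma$ so that $p\in V$. The vertices $p\in\mc D_\alpha$, $p'\in\mc D_\beta$, and $q'\in\mc D_\gamma$ are within distance $N+b$ of $p$. By induction on distance, each has the form
\[
\phi(v),\qquad \phi=\tau_1^{n_1}h_1\cdots\tau_j^{n_j}h_j,\qquad j\leq N+b,\quad v\in V.
\]
The kernel for the corresponding tangle is normally generated by $\phi_*(R_v)$.

Represent each $h\in H$ by a fixed automorphism of $\pi$. For each of the finitely many twists $\tau$, there are a finite generating set of $\pi$ and an element $w$ such that $\tau^n$ is represented by the automorphism that fixes some of the generators and conjugates the others by $w^n$. It follows that the elements of $\phi_*(R_v)$ can be computed from a fixed free basis of $\pi$ in a bounded number of steps, each of which takes a product of two elements or an arbitrary integer power of one. Introduce a new generator for the result of each step. We obtain a presentation of $\pi_1(S^4\setminus S)$ with a bounded number $k$ of generators, in which every relator has the form $xyz^{-1}$, $x^nz^{-1}$, or $x$, where $z$ is the generator introduced at that step.

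In the row of the Fox matrix for $xyz^{-1}$ or $x$, each entry has at most two terms. Consider the row for $x^nz^{-1}$, and suppose that $x$ abelianizes to $t^a$. If $a=0$, its entries in the columns of $x$ and $z$ are $n$ and $-1$. If $a\neq0$, they are $(t^{an}-1)/(t^a-1)$ and $-1$, and we multiply the row by $t^a-1$. Now every entry of the matrix has at most two terms. Some minor of size $k-1$ is nonzero. It is a multiple of $\Delta_S$ and has at most $k!\,2^k$ terms. By Descartes' rule of signs, it has fewer than $k!\,2^k$ positive real roots.
\end{proof}

\begin{theorem}\label{unboundedthm}
There are 2-spheres $S_n\subset S^4$ with $b(S_n)=4$ and $\L(S_n)\to\infty$.
\end{theorem}
\begin{proof}
For $n\geq 1$, let $K_n$ be the 2-bridge knot bounding a linear plumbing of $2n$ Hopf bands of alternating signs, and let $S_n$ be its spin. Then $b(S_n)=4$ \cite[Section 5]{MZ}. Spinning preserves the knot group, so $\Delta_{S_n}=\Delta_{K_n}$.

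The plumbing has a Seifert matrix $A$ with $A_{jj}=(-1)^j$, $A_{j,j+1}=1$, and all other entries zero. Put $z=t^{1/2}-t^{-1/2}$. The leading principal minors $D_j$ of $t^{1/2}A-t^{-1/2}A^T$ satisfy
\[
D_0=1,\qquad D_1=-z,\qquad D_j=(-1)^jzD_{j-1}+D_{j-2}.
\]
Hence $D_j=(-1)^{j(j+1)/2}P_j(z)$, where $P_0=1$, $P_1=z$, and $P_j=zP_{j-1}-P_{j-2}$. Since $P_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$, the polynomial $P_{2n}$ has $2n$ distinct real roots. The map $t\mapsto z$ is a bijection from $(0,\infty)$ to $\mathbb R$, so $\Delta_{S_n}$ has $2n$ distinct positive real roots. By Lemma \ref{lem:roots}, for each $N$ only finitely many $S_n$ have $\L(S_n)\leq N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} R. Aranda, S. Blackwell, D. Gulati, H. Karimi, G. Kim, N. P. Meyer, and P. Pongtanapaisan, \emph{Pants distances of knotted surfaces in 4-manifolds}, arXiv:2307.13874.

\bibitem{APTZ} R. Aranda, P. Pongtanapaisan, S. A. Taylor, and S. Zhang, \emph{Bounding the Kirby-Thompson invariant of spun knots}, arXiv:2112.02420.

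\bibitem{APZ} R. Aranda, P. Pongtanapaisan, and S. Zhang, \emph{Bounds for Kirby-Thompson invariants of knotted surfaces}, arXiv:2206.02936.

\bibitem{BCTT} R. Blair, M. Campisi, S. A. Taylor, and M. Tomova, \emph{Kirby-Thompson distance for trisections of knotted surfaces}, J. London Math. Soc. \textbf{105} (2022), 765--793; arXiv:2002.03991.

\bibitem{KT} R. Kirby and A. Thompson, \emph{A new invariant of 4-manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018), 10857--10860.

\bibitem{Livingston} C. Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. \textbf{29} (1982), 289--298.

\bibitem{MZ} J. Meier and A. Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7343--7386.

\bibitem{SW} D. S. Silver and S. G. Williams, \emph{Mahler measure of Alexander polynomials}, J. London Math. Soc. \textbf{69} (2004), 767--782.

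\bibitem{Tan1} M. Taniguchi, \emph{Kirby-Thompson invariants of distant sums of standard surfaces}, arXiv:2405.06976.

\bibitem{Tan2} M. Taniguchi, \emph{Estimating the Kirby-Thompson invariants of surface-links in the Yoshikawa table}, arXiv:2511.14695.

\bibitem{Zupan} A. Zupan, \emph{Bridge and pants complexities of knots}, J. London Math. Soc. \textbf{87} (2013), 43--68.

\end{thebibliography}

\end{document}
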